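\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\op}{\operatorname}
\newcommand{\Conf}{\op{Conf}}
\newcommand{\CE}{\op{CE}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\tr}{\op{tr}}
\newcommand{\ad}{\op{ad}}
\newcommand{\fr}{\mathrm{fr}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\begin{document}

\title[Closed String Operations and Mapping Class Groups]
{Closed String Operations Detect the Homology of Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the entire rational homology of the mapping class group of a genus $g$ surface with one boundary circle embeds in the homology of unparametrised Sullivan diagrams. It is detected by closed string operations, with $22g$ outputs in cyclic homology, of one ordinary symmetric Frobenius algebra over an Artin ring. Its stable part is already detected by an odd-dimensional sphere.
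\end{abstract}

\maketitle \setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Costello, Tradler and Zeinalian \cite{CTZ} made the chains on Segal's moduli spaces of Riemann surfaces act explicitly on the Hochschild complex of a Calabi-Yau elliptic space. Their action is a geometric form of the one due to Costello \cite{C} and Kontsevich and Soibelman \cite{KS}. For a de Rham complex it gives string topology operations indexed by all homology classes of moduli space. This paper is about how much of that homology such operations can see.

There are reasons to expect that they see very little. For a strict Frobenius algebra the action factors through the complex of Sullivan diagrams \cite{TZ, WW}, a small quotient of the ribbon graph complex which models the harmonic compactification of moduli space \cite{EK}. Wahl and Westerland \cite{WW} showed that the stable classes of positive degree die in this quotient, and Tamanoi \cite{Ta} proved the corresponding vanishing in string topology. Infinite families of non-zero classes of Sullivan diagrams were found by Wahl \cite{Wa} and by Boes and Egas Santander \cite{BE}, but they are constructed in the compactification. Merkulov \cite{Me} studied related questions for unparametrised boundaries and cyclic homology.

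We will show that no homology class of the mapping class group is lost, provided it is first moved to a moduli space with enough unparametrised outputs. Let $\Gamma_g$, for $g\geq 1$, be the mapping class group of a genus $g$ surface with one boundary circle. Let $\mc M_g(p)$ be the moduli space of genus $g$ surfaces with one parametrised incoming boundary and $p$ unparametrised outgoing ones. A homology class of $\mc M_g(p)$ gives an operation from Hochschild homology to the homology of the $p^{th}$ tensor power of the cyclic complex $CC_\ast(A)$. We construct a linear map
$$
\tau : H_k(\Gamma_g;\Q) \to H_{k+12g}(\mc M_g(22g);\Q),
$$
which we call the transfer, and prove the following.

\medskip\noindent\textbf{Theorem \ref{thm-SD}.}
\emph{The transfer embeds $H_\ast(\Gamma_g;\Q)$ in the homology of the complex of unparametrised Sullivan diagrams.}

\medskip\noindent\textbf{Theorem \ref{thm-main}.}
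\emph{For each $g\geq 1$ there are an Artin local $\Q$-algebra $R$ and a symmetric Frobenius $R$-algebra $A$, concentrated in degree zero, such that for every non-zero $y\in H_\ast(\Gamma_g;\Q)$ the operation}
$$
\tau(y) : HH_0(A) \to H_\ast\big(CC_\ast(A)^{\otimes 22g}\big)
$$
\emph{is non-zero.}

\medskip
The dimension of $H_\ast(\Gamma_g;\Q)$ grows faster than exponentially in $g$ \cite{HZ}, and almost all of it is unstable. For cyclic $A_\infty$ algebras with parameters, detection of every class goes back to Kontsevich \cite{Ko}. There the information is carried by the higher products, and no outputs are needed. A strict algebra has no higher products, and without outputs every class of positive degree acts on $HH_0$ by zero. In Theorem \ref{thm-main} all the information is carried by the motion of the outputs.

For stable classes we need neither nilpotent parameters nor non-commutative algebras.

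\medskip\noindent\textbf{Theorem \ref{thm-sphere}.}
\emph{Let $d\geq 3$ be odd. If $y\in H_\ast(\Gamma_g;\Q)$ has non-zero image in the stable homology of mapping class groups, then $\tau(y)$ is a non-zero operation for the Frobenius algebra $H^\ast(S^d;\Q)$.}

\medskip
All three theorems rest on one correlator $Z\in H^{12g}(\mc M_g(22g))$ of the odd sphere. We prove that multiplication by $Z$ is split injective on $H^\ast(\Gamma_g)$. To do this we must find a cycle in a configuration space of the surface on which $Z$ is non-zero, and which is invariant under $\Gamma_g$ up to all higher homotopies. This is a real condition, since even the Torelli group acts non-trivially on the homology of configuration spaces \cite{Bi, Lo, St}. We obtain the cycle from Knudsen's Lie algebra model \cite{Kn1, Kn2}, using local cohomology and a vanishing line. The idea is that of localisation in equivariant cohomology: away from the origin of $H^1$ of the surface, the relevant complex is highly connected.

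The results have two limitations. The ring $R$ is not reduced, and we do not know whether algebras over a field, or manifolds, detect all the unstable classes. Also, the outputs are unparametrised. For classes carried by bundles of framed surfaces we do obtain non-zero operations from Segal's prop itself (Corollary \ref{cor-framed}), but in general our method cannot give this (Remark \ref{remk-sharp}). We have not tried to optimise the number $22g$.

The paper is organised as follows. Section 2 recalls the graph complexes and their action. Section 3 defines the correlator $Z$ and evaluates it on a fixed surface. Section 4 gives a model for configuration spaces together with the action of the mapping class group. Section 5, where the transfer is constructed, contains the main argument. Sections 6, 7 and 8 apply the transfer to Sullivan diagrams, to symmetric Frobenius algebras, and to string topology.

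\section{Ribbon graphs and Frobenius algebras}

Homology and cohomology have rational coefficients throughout. Let $\Sigma=\Sigma_g$ be a compact oriented surface of genus $g$ with one boundary circle, and let $\Gamma=\Gamma_g=\pi_0\op{Diff}(\Sigma,\partial\Sigma)$. The components of the diffeomorphism group are contractible. Hence the chains on a space on which it acts form an object of the derived category $D(\Q\Gamma)$.

\begin{defn}
Let $\Conf_p(\Sigma)$ be the space of $p$ distinct ordered points in the interior of $\Sigma$. Let $\Conf^{\fr}_p(\Sigma)$ be the space of such points, each with a tangent direction. Their homotopy quotients by $\op{Diff}(\Sigma,\partial\Sigma)$ are denoted by $\mc M_g(p)$ and $\mc S_g(p)$. We write $\pi$ for the projection of either space to $B\Gamma$.
\end{defn}

The space $\mc S_g(p)$ is homotopy equivalent to the genus $g$ component of Segal's space $\mc S(1,p)$. It is a torus bundle over $\mc M_g(p)$, whose Chern classes are, up to sign, the cotangent line classes $\psi_1,\ldots,\psi_p$.

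\begin{defn}
A \emph{$(g,p)$-graph} is a connected ribbon graph of genus $g$ with one boundary cycle and one leaf, called the root. It has $p$ labelled white vertices of any positive valence. Its other vertices are black and at least trivalent. Its degree is
$$
\sum_{v \text{ black}} (|v|-3)+\sum_{v \text{ white}}(|v|-1).
$$
Let $\mc G(g,p)$ be the complex spanned by oriented $(g,p)$-graphs. The differential is the sum of all blow-ups of a vertex into an edge with at least one black end.
\end{defn}

For $g\geq1$, the space of metrised $(g,p)$-graphs is a model for $\mc M_g(p)$, and $\mc G(g,p)$ is the chain complex of the dual cell decomposition \cite{Ha, Go, Eg}. In particular, a set of graphs which is closed under blow-ups spans a subcomplex which computes the homology of an open subset. The case $p=0$ shows that $B\Gamma$ has a model of dimension $4g-2$.

Let $\mc G^{\fr}(g,p)$ be the corresponding model for $\mc S_g(p)$ from \cite[Section 2]{WW}. In it, each white vertex has a start half-edge, which may be an extra unlabelled leaf. These complexes have composition maps which model the gluing of surfaces \cite{Eg}. The projection $\mc S_g(p)\to\mc M_g(p)$ is modelled by the map $\mc G^{\fr}(g,p)\to \mc G(g,p)$ which kills graphs with an unlabelled leaf and forgets the start half-edges of the others.

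A symmetric Frobenius algebra over a commutative $\Q$-algebra $R$ will mean a graded unital associative $R$-algebra $A$, free of finite rank, with a trace $\tr:A\to R$ whose pairing $\tr(ab)$ is graded symmetric and perfect. We allow $R$ to be evenly graded. The normalised Hochschild complexes $CH_\ast(A)$ and $CH^\ast(A)$, and their tensor powers, are taken over $R$.

\begin{thm}[\cite{C, KS, TZ}; see \cite{WW}, Section 6]\label{action}
There are chain maps
$$
\mc G^{\fr}(g,p)\otimes CH_\ast(A)\to CH_\ast(A)^{\otimes p},
$$
compatible with composition. On a chain $a\in A$ of length zero, a graph acts by zero unless all its black vertices are trivalent. In that case one places $a$ at the root, $1$ at each unlabelled leaf and the copairing on each edge, and applies $\tr(a_1a_2a_3)$ at each black vertex. The $i^{th}$ output is read off the half-edges at the $i^{th}$ white vertex.
\end{thm}

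If the trace has non-zero degree, the chains are twisted by a power of a determinant local system. This local system is trivial on $\mc S_g(p)$, so the twist only shifts degrees and changes the signs of generators.

We use the trace to identify a cochain $f$ with the functional
$$
a_0\otimes\cdots\otimes a_k\mapsto\pm\tr(a_0f(a_1,\ldots,a_k)).
$$
Theorem \ref{action} then makes $CH^\ast(A)$ an algebra over the operad $\bigoplus_g\mc G^{\fr}(g,p)$, with the usual Koszul signs and with an even shift of degree depending on $g$. In genus zero we recover the unit, the cup product and the Gerstenhaber bracket. We write
$$
\langle\gamma;a;f_1,\ldots,f_p\rangle\in R
$$
for the value of $f_1\otimes\cdots\otimes f_p$ on the result of applying $\gamma$ to $a$.

Rotation of an outgoing boundary acts by Connes' operator $B$. Taking homotopy orbits for these $p$ rotations gives the operations that we study,
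\begin{equation}\label{operation}
H_\ast(\mc M_g(p))\otimes HH_\ast(A)\to H_\ast\big(CC_\ast(A)^{\otimes p}\big).
\end{equation}
Here $CC_\ast(A)=CH_\ast(A)_{hS^1}$ is the cyclic complex. Cap product with $\psi_i$ corresponds, up to sign, to the periodicity operator on the $i^{th}$ factor.

\begin{defn}
A \emph{correlator} is a cohomology class on $\mc M_g(p)$ obtained from \eqref{operation} by fixing the input and pairing the outputs with cyclic cohomology classes. Correlators on $\mc S_g(p)$ are defined in the same way, using Hochschild cohomology classes.
\end{defn}

Suppose that $f_1,\ldots,f_p$ are normalised cocycles whose functionals are cyclically invariant, and that $a\in A$. Then $\gamma\mapsto\langle\gamma;a;f_1,\ldots,f_p\rangle$ factors through $\mc G(g,p)$, and it is a cocycle representing the correlator.

\section{A correlator of the odd sphere}

Fix an odd $d\geq 3$. Let $\Lambda=H^\ast(S^d)=\Q\oplus\Q c$, with $\tr(c)=1$. We regard $c$ as a cochain of arity zero, and the derivation $x=\partial/\partial c$ as a cochain of arity one. Both are normalised and cyclically invariant. The total degree of $x$ is even and that of $c$ is odd. We have
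$$
HH^\ast(\Lambda)=\Q[x]\otimes\Lambda,\qquad [x,x]=0,\qquad [x,c]=\pm1,
$$
where the two bracket identities hold for the cochains themselves. Pairing with the input $c\in CH_\ast(\Lambda)$ is the algebra homomorphism $HH^\ast(\Lambda)\to\Q$ which kills $x$ and $c$.

Define the cocycle
$$
Z_{m,n}=\langle\,-\,;c;\underbrace{x,\ldots,x}_{m},\underbrace{c,\ldots,c}_{n}\rangle
$$
on $\mc G(g,m+n)$. It is supported on graphs whose black vertices are trivalent, whose first $m$ white vertices are bivalent, and whose other white vertices are univalent. So it has degree $m$.

\begin{lem}\label{degenerate}
Call a graph \emph{degenerate} if it contains a cycle all of whose vertices are black. The cocycle $Z_{m,n}$ vanishes on degenerate graphs.
\end{lem}
\begin{proof}
We may assume that the black vertices are trivalent. Since $\Lambda$ is associative and graded commutative, the value of a graph changes at most by a sign if we make a Whitehead move on an edge between black vertices, or change the cyclic order at a black vertex. These moves shorten a black cycle to a loop at one vertex. Such a loop inserts the product of the two factors of the copairing, which is $\pm\chi(S^d)\,c=0$.
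\end{proof}

\begin{defn}
Let
$$
\mc C_{m,n}(\Sigma)=C_\ast(\Conf_{m+n}(\Sigma))\otimes_{S_m\times S_n}\big(\Q^{\otimes m}\otimes\Q[-1]^{\otimes n}\big),
$$
where $\Q[-1]$ lies in homological degree $-1$. We call $(m,n)$ the weight, and think of the first $m$ points as labelled by $x$ and the others as labelled by $c$. Let $\mc H(\Sigma)$ be the homology of $\mc C(\Sigma)=\bigoplus_{m,n}\mc C_{m,n}(\Sigma)$.
\end{defn}

The restrictions of the classes $Z_{m,n}$ to the fibres of $\pi$ define a functional $Z:\mc H(\Sigma)\to\Q$. Boundary connected sum gives products $\mc H(\Sigma_g)\otimes\mc H(\Sigma_h)\to\mc H(\Sigma_{g+h})$, and
\begin{equation}\label{mult}
Z(yy')=\pm Z(y)Z(y').
\end{equation}
Indeed, parallelisations of the surfaces lift $y$ and $y'$ to the framed configuration spaces. There the product is composition with a pair of pants, which acts as the cup product.

In the homology $\mc H(\Sigma_0)$ of the disc, let $x_0$ and $c_0$ be the classes of a single point labelled by $x$ and by $c$. Let $z$ be the class of a point labelled by $c$ circling a point labelled by $x$. Then
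\begin{equation}\label{disc}
Z(x_0)=Z(c_0)=0,\qquad Z(z)=\pm1.
\end{equation}

The following cycle is a variant, for ordered points, of one which appears in the calculation of B\"odigheimer and Cohen \cite{BC}.

\begin{prop}\label{torus}
There is a class $\xi\in H_3(\Conf_4(\Sigma_1))$ with $Z_{3,1}(\xi)=\pm1$.
\end{prop}
\begin{proof}
Let $\widetilde{\mc G}(p)$ be the graph complex of the covering of $\mc S_1(p)$ pulled back from the universal cover of $B\Gamma_1$. It computes the homology of $\Conf_p^{\fr}(\Sigma_1)$, and it maps to $\mc G^{\fr}(1,p)$. Genus zero graphs can be composed into its outputs. Let $\beta\in\mc G^{\fr}(0,2)$ be the $1$-cycle which acts as the Gerstenhaber bracket, and let $h\in\widetilde{\mc G}(2)$ be a graph of degree zero representing the class of a point.

The cycle $h\circ_1\beta$ represents one point circling a second, with a third point fixed and with all framings taken from a parallelisation. It is null-homologous. To see this, let the first two points run along two closed curves which cross once, and remove a small disc around the collision from the resulting torus. So we may choose chains $P\in\widetilde{\mc G}(3)$ and $J\in\widetilde{\mc G}(2)$ with
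$$
\partial P=h\circ_1\beta,\qquad \partial J=h-(12)h .
$$
Since $\beta$ is odd, the permutation $(13)(24)$ sends $h(\beta,\beta)$ to $-((12)h)(\beta,\beta)$. Therefore
$$
\xi=P\circ_3\beta+(13)(24)(P\circ_3\beta)-J(\beta,\beta)
$$
is a $3$-cycle. When we evaluate it on $(x,x,x,c)$, the second and third terms contain $[x,x]$ and vanish. Thus
$$
Z_{3,1}(\xi)=\pm\langle P;c;x,x,1\rangle .
$$

To compute this number we deform $\Lambda$ to the Clifford algebra
$$
\Lambda_\lambda=\Q[\lambda]\langle c\rangle/(c^2-\lambda)
$$
over $\Q[\lambda]$, with the same trace. This is again a symmetric Frobenius algebra. The derivation $x$ is still a cocycle, and still $[x,c]=\pm1$. But now the Hochschild differential of $c$ is $\delta c=\pm2\lambda x$. The input has length zero, so it is a cycle. Since the action is a chain map,
$$
\langle h\circ_1\beta;c;c,x,1\rangle=\pm\langle P;c;\delta c,x,1\rangle=\pm2\lambda\langle P;c;x,x,1\rangle .
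$$
The left side is $\pm\langle h;c;1,1\rangle$. Up to sign this is the trace of $c$ times the handle element $\sum\pm e_ie_je^ie^j$, where $\sum e_i\otimes e^i=\pm1\otimes c\pm c\otimes 1$ is the copairing. The handle element is a sum of four terms $\pm c^2$. The product of their four signs is $-1$, because $e^i$ and $e_j$ are both odd in exactly one term. So the handle element is $\pm2\lambda$, and so is the left side.

It follows that $\langle P;c;x,x,1\rangle=\pm1$ in $\Q[\lambda]$. Setting $\lambda=0$ and forgetting the framings finishes the proof.
\end{proof}

Together with \eqref{mult} and \eqref{disc}, this gives the following.

\begin{cor}\label{fibre}
The class $\xi^gz^{9g}\in\mc H(\Sigma_g)$ has weight $(12g,10g)$ and degree $2g$, and $Z(\xi^gz^{9g})=\pm1$.
\end{cor}

Here the degree is that of $\mc C_{12g,10g}$. The underlying cycle in the configuration space has dimension $12g$.

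\section{Configuration spaces in families}

Let $L$ be the free graded Lie algebra on a generator $X$ of homological degree $1$ and weight $(1,0)$, and a generator $C$ of degree $0$ and weight $(0,1)$. For a dg Lie algebra $\mf g$, write $\CE(\mf g)=\Sym(\mf g[1])$ for the Chevalley-Eilenberg chain complex. Cochains of degree $i$ are placed in homological degree $-i$.

\begin{thm}[Knudsen \cite{Kn1, Kn2}]\label{knudsen}
Let $U$ be the interior of a compact oriented surface, and let $\Omega_c(U)$ be its commutative algebra of compactly supported rational cochains. There is a weight preserving equivalence
$$
\mc C(U)\simeq\CE(\Omega_c(U)\otimes L)
$$
of symmetric monoidal functors on the $\infty$-category of such surfaces and orientation preserving embeddings.
\end{thm}

Indeed, $\mc C$ is the factorization homology of the free oriented $2$-disc algebra on $\Q\oplus\Q[-1]$ with the trivial action of $SO(2)$. This algebra is the enveloping algebra of the free Lie algebra on $(\Q\oplus\Q[-1])\otimes\widetilde C_\ast(S^2)[-1]$. The action of $SO(2)$ on these generators is trivial by the Thom isomorphism.

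We need a model of $\Omega_c$ of the interior of $\Sigma$ on which $\Gamma$ acts strictly. Choose a base point on $\partial\Sigma$. Let $\mf f$ be the Malcev Lie algebra of the free group $\pi_1\Sigma$, let $\mf f^\vee$ be its continuous dual, and let $w\in\mf f$ be the logarithm of the boundary loop. The group $\Gamma$ acts on $\mf f$ and fixes $w$. Put
$$
\Omega={\textstyle\bigwedge}^{\geq1}(\mf f^\vee)\oplus\Q\nu ,
$$
where $\nu$ is a $\Gamma$-invariant cocycle of degree $2$ with $\nu\,\Omega=0$. The differential is given on $\varphi\in\mf f^\vee$ by $d\varphi=d_{\mf f}\varphi+\varphi(w)\nu$, where $d_{\mf f}\varphi(u,v)=-\varphi([u,v])$. The cocycles of degree one form the $\Gamma$-module $H=H^1(\Sigma)$.

\begin{lem}\label{model}
The non-unital commutative dg algebra $\Omega$ is a $\Gamma$-equivariant model for the compactly supported cochains of the interior of $\Sigma$. There is a non-equivariant quasi-isomorphism of algebras from $\Omega$ to its cohomology $\overline\Omega=H\oplus\Q\nu$ which is the identity on $H$ and on $\nu$.
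\end{lem}
\begin{proof}
The compactly supported cochains are the homotopy fibre of the restriction of reduced cochains from $\Sigma$ to $\partial\Sigma$. Both spaces are classifying spaces of free groups. So this restriction is modelled, naturally in the groups, by the map of reduced Lie algebra cochains induced by $\Q w\subset\mf f$. The target of this map is one-dimensional and has zero product. Hence its homotopy fibre is the shifted mapping cone with zero products on the new generator, which is $\Omega$.

There are free generators $a_i,b_i$ of $\mf f$ with $w=\sum[a_i,b_i]$; see \cite{Ma}. In degree one, restrict $\varphi$ to the span of these generators. In degree two, send a $2$-cochain $\omega$ to $\sum\omega(a_i,b_i)\nu$, and send $\nu$ to itself. This is the required map.
\end{proof}

Consider the $\Gamma$-invariant dg Lie subalgebra
$$
\mf h=(H\otimes C)\oplus(H\otimes X)\oplus(\Omega\otimes[L,L])\subset\Omega\otimes L .
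$$
By Theorem \ref{knudsen} and Lemma \ref{model}, there is a morphism $\CE(\mf h)\to\mc C(\Sigma)$ in $D(\Q\Gamma)$.

\begin{lem}\label{zeta}
There is a class $\zeta\in H_{2g}(\CE(\mf h))$ of weight $(12g,10g)$ with $Z(\zeta)=1$.
\end{lem}
\begin{proof}
The embedding $\Sigma\amalg\Sigma_0\to\Sigma$ induces a map of Lie algebras to $\Omega\otimes L$. Restrict it to the direct sum of $\mf h$ and the abelian Lie algebra $H^2_c(\mathbb R^2)\otimes(\Q X\oplus\Q C)$. The restriction is a quasi-isomorphism. Hence multiplication gives an isomorphism
$$
H_\ast(\CE(\mf h))\otimes\Q[x_0]\otimes(\Q\oplus\Q c_0)\cong\mc H(\Sigma).
$$
By \eqref{mult} and \eqref{disc}, the functional $Z$ kills all multiples of $x_0$ and of $c_0$. So, up to sign, we can take $\zeta$ to be the component of $\xi^gz^{9g}$ in $H_\ast(\CE(\mf h))\otimes 1\otimes 1$.
\end{proof}

\section{The transfer}

We now show that $\zeta$ is invariant under $\Gamma$ in the derived sense. Let $L_+=\Q X\oplus[L,L]$. Since $[C,C]=0$, this is the part of $L$ of positive $X$-weight. We have $\mf h=(H\otimes C)\ltimes\mf n$, where $H\otimes C$ is abelian and
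$$
\mf n=(H\otimes X)\oplus(\Omega\otimes[L,L]).
$$
Let $\eta_1,\ldots,\eta_{2g}$ be a basis of $H$, and let $\rho_i$ be the action of $\eta_i\otimes C$ on $\CE(\mf n)$. The $\rho_i$ are anticommuting chain maps of degree $-1$ and weight $(0,1)$. Let $S=\Sym(H^\vee)=\Q[s_1,\ldots,s_{2g}]$, where the $s_i$ form the dual basis.

\begin{defn}
Let $M=\bigoplus M_k$ be a graded $S$-module, placed in homological degree zero. Define
$$
K(M)_{m,n}=\prod_{k\geq -n}M_k\otimes\CE(\mf n)_{m,n+k},
$$
with the differential $1\otimes d+\sum_i s_i\otimes\rho_i$. The product is taken in each homological degree.
\end{defn}

The functor $K$ is exact, so it extends to bounded complexes and preserves their quasi-isomorphisms. It does not depend on the basis, so it takes $\Gamma$-equivariant modules to complexes of $\Gamma$-modules.

Let $E=\Sym(H)$, with $\Sym^k(H)$ in degree $-k$ and with $s_i$ acting as $\partial/\partial\eta_i$. By the definition of the Chevalley-Eilenberg differential,
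\begin{equation}\label{KE}
K(E)=\CE(\mf h).
\end{equation}
In $K(S)$ it is easy to write down invariant cycles. For $k\geq1$ put
$$
x_k=\nu\otimes\ad_C^k(X)\in\mf n[1].
$$
These elements have degree zero. Since $\nu$ is closed, invariant and annihilates $\Omega$, every polynomial in the $x_k$ is a $\Gamma$-invariant cycle of $K(S)$.

For a non-empty subset $I\subset\{1,\ldots,2g\}$, let $S_I=S[s_i^{-1}:i\in I]$.

\begin{lem}\label{vanishing}
Let $m\geq1$.
\begin{enumerate}
\item The group $H_0(K(S)_{m,n})$ is spanned by monomials in $x_1,x_2,\ldots$.
\item The complex $K(S_I)_{m,n}$ has no homology in degrees less than $m/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Neither statement involves $\Gamma$. Let $\overline K(M)$ be defined like $K(M)$, with $\overline\Omega$ in place of $\Omega$. Lemma \ref{model} gives a map $K(M)\to\overline K(M)$ which preserves the $x_k$. The decreasing filtrations by $k$ on the two sides are complete and exhaustive, and the map is a quasi-isomorphism on the associated graded complexes. So it is a quasi-isomorphism, and we may work with $\overline K$.

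The generators of the symmetric algebra in $\overline K$ are of two kinds. If $\ell$ has $X$-weight $j\geq 1$, then
\begin{align*}
\eta\otimes\ell&\in H\otimes L_+&&\text{has degree } j,\\
\nu\otimes\ell&\in\nu\otimes[L,L]&&\text{has degree } j-1 .
\end{align*}
The differential is a sum $d'+d''$. The bracket term $d'$ replaces two factors of the first kind by one of the second kind. The term $d''$ is the $S$-linear derivation with
$$
d''(\eta\otimes\ell)=\pm\sigma(\eta)\,\nu\otimes[C,\ell],\qquad d''(\nu\otimes\ell)=0,
$$
where the linear form $\sigma(\eta)$ is defined by $\sigma(\eta)\nu=\sum_is_i\,\eta_i\eta$. The intersection form is non-degenerate, so $\sigma$ is an isomorphism from $H$ to the linear forms in $S$.

Both $d'$ and $d''$ preserve the integer
$$
e=\#\{\text{factors of the first kind}\}+2\,\#\{\text{factors of the second kind}\}-k .
$$
In $X$-weight $m$ there are at most $m$ factors, so $0\leq e+k\leq 2m$. Thus $\overline K(M)_{m,n}$ is the product over $e$ of subcomplexes, each of which involves finitely many $k$. We can therefore compute its homology one value of $e$ at a time, ignoring the completion.

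For (1), the part of degree zero is $S\otimes\Q[x_1,x_2,\ldots]$. The boundary of $\eta\otimes\ad_C^k(X)$, for $k\geq0$, is $\pm\sigma(\eta)x_{k+1}$. So the boundaries contain the ideal generated by all the products $s_ix_k$. Since $m\geq 1$, this proves (1).

For (2), filter by the number of factors. This filtration is finite in $X$-weight $m$, and the associated graded differential is $d''$. The associated graded complex is the symmetric algebra over $S_I$ on the two-term complex
$$
S_I\otimes H\otimes L_+\xrightarrow{\ \sigma\otimes\ad_C\ }S_I\otimes\nu\otimes[L,L].
$$
Some $s_i$ is a unit of $S_I$, so $\sigma:S_I\otimes H\to S_I$ is a split surjection. The two-term complex is therefore the direct sum of a contractible complex and two complexes with zero differential. The first of these is a direct summand of $S_I\otimes H\otimes L_+$. The second is
$$
S_I\otimes\nu\otimes\big([L,L]/[C,L_+]\big).
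$$
In the first, an element of $X$-weight $j$ has degree $j$. The second vanishes in $X$-weight one, because that part of $[L,L]$ is spanned by the $\ad_C^k(X)$ with $k\geq1$. So its elements of $X$-weight $j$ have degree $j-1\geq j/2$. The homology of the associated graded complex is the symmetric algebra on these two summands. In $X$-weight $m$ it therefore lies in degrees at least $m/2$, and (2) follows.
\end{proof}

From now on $Z$ denotes the class $Z_{12g,10g}\in H^{12g}(\mc M_g(22g))$.

\begin{thm}\label{transfer}
For every $g\geq1$ there is a linear map
$$
\tau:H_k(\Gamma_g)\to H_{k+12g}(\mc M_g(22g))
$$
such that, for all $\alpha\in H^k(\Gamma_g)$ and $y\in H_k(\Gamma_g)$,
$$
\langle\pi^\ast\alpha\cup Z,\tau(y)\rangle=\langle\alpha,y\rangle .
$$
\end{thm}
\begin{proof}
Put $m=12g$.

\subsection*{Step 1}
We compare $\CE(\mf h)$ with $K(S)$. The local cohomology of $S$ at the origin is concentrated in cohomological degree $2g$. There it is $E\otimes\bigwedge^{2g}H$, with its socle in degree $-2g$, naturally for $GL(H)$; see \cite[Sections 3.5 and 3.6]{BH}. The group $\Gamma$ acts trivially on $\bigwedge^{2g}H$.

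Let $\mc U=R\Gamma(\op{Spec}S\setminus\{0\},\mc O)$, a bounded complex of equivariant graded $S$-modules. We apply $K(-)_{m,m}$ to the exact triangle relating the local cohomology of $S$ to $S$ and $\mc U$. By \eqref{KE}, this gives an exact triangle in $D(\Q\Gamma)$,
\begin{equation}\label{triangle}
\CE(\mf h)_{12g,10g}[-2g]\longrightarrow K(S)_{m,m}\longrightarrow K(\mc U)_{m,m}.
\end{equation}
The shift $[-2g]$ lowers homological degrees by $2g$. The $C$-weight of the first term is $m-2g$ because of the degree of the socle.

\subsection*{Step 2}
We show that the third term is highly connected. If we forget the action of $\Gamma$, then $\mc U$ is quasi-isomorphic to the \v Cech complex, in which $S_I$ lies in homological degree $1-|I|\geq1-2g$. By Lemma \ref{vanishing}(2), $K(\mc U)_{m,m}$ has no homology in degrees less than
$$
m/2+1-2g=4g+1 .
$$
This has two consequences. The first map in \eqref{triangle} is an isomorphism on $H_0$. Also,
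\begin{equation}\label{noobs}
\op{Hom}_{D(\Q\Gamma)}(\Q,K(\mc U)_{m,m})=0 .
\end{equation}
Indeed, this group is built from subquotients of the groups $H^j(\Gamma;H_j(K(\mc U)_{m,m}))$, and $B\Gamma$ has a model of dimension $4g-2$.

\subsection*{Step 3}
Let $\zeta$ be the class from Lemma \ref{zeta}. By Lemma \ref{vanishing}(1), its image in $H_0(K(S)_{m,m})$ is represented by a polynomial in the $x_k$. This polynomial is an invariant cycle, so it defines a morphism $\Q\to K(S)_{m,m}$ in $D(\Q\Gamma)$. By \eqref{noobs}, the morphism lifts to the first term of \eqref{triangle}. The homology class of the lift is $\zeta$, because the first map of \eqref{triangle} is injective on $H_0$.

Compose the lift with $\CE(\mf h)\to\mc C(\Sigma)$. The complex $\mc C_{12g,10g}(\Sigma)$ is a direct summand of $C_\ast(\Conf_{22g}(\Sigma))[-10g]$, by averaging over the symmetric groups. We obtain a morphism
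$$
t:\Q[12g]\to C_\ast(\Conf_{22g}(\Sigma))
$$
in $D(\Q\Gamma)$. Define $\tau$ to be the map that $t$ induces on $H_\ast(\Gamma;-)$.

A class in $H^{12g}(\mc M_g(22g))$ is the same thing as a morphism from $C_\ast(\Conf_{22g}(\Sigma))$ to $\Q[12g]$ in $D(\Q\Gamma)$. Cup product with $\pi^\ast\alpha$ corresponds to composition with $\alpha:\Q\to\Q[k]$. The composite $Z\circ t$ lies in $H^0(\Gamma)=\Q$, and it equals $Z(\zeta)=1$. Hence $(\pi^\ast\alpha\cup Z)\circ t=\alpha$, which is the required identity.
\end{proof}

\section{Sullivan diagrams}

\begin{defn}
The complex $\mc{SD}(g,p)$ of \emph{unparametrised Sullivan diagrams} is the quotient of $\mc G(g,p)$ by all graphs with a black vertex of valence at least four, and by their boundaries.
\end{defn}

Thus $\mc{SD}(g,p)$ is spanned by graphs with trivalent black vertices, modulo Whitehead moves on edges joining two black vertices. The same quotient of $\mc G^{\fr}(g,p)$ is the complex of Sullivan diagrams of \cite{TZ, WW}.

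\begin{thm}\label{thm-SD}
The composite
$$
H_k(\Gamma_g)\xrightarrow{\ \tau\ }H_{k+12g}(\mc M_g(22g))\longrightarrow H_{k+12g}(\mc{SD}(g,22g))
$$
is injective for all $g\geq1$ and all $k$.
\end{thm}
\begin{proof}
We drop $(g,22g)$ from the notation. A blow-up of a degenerate graph is degenerate. So the degenerate graphs span a subcomplex $\mc D\subset\mc G$, which computes the homology of an open subset $D$ of the space of metrised graphs.

By Lemma \ref{degenerate}, the class $Z$ lifts to cohomology relative to $D$. Relative cohomology is a module over absolute cohomology, so $\pi^\ast\alpha\cup Z$ also lifts, for every $\alpha$. Given $y\neq0$, choose $\alpha$ with $\langle\alpha,y\rangle\neq0$. Theorem \ref{transfer} then shows that $\tau(y)$ has non-zero image in $H_\ast(\mc G/\mc D)$.

Let $\mc{SD}'$ be the quotient of $\mc{SD}$ by the image of $\mc D$. We claim that $\mc G/\mc D\to\mc{SD}'$ is a quasi-isomorphism. Filter both sides by the sum of the valences of the white vertices. On the associated graded complex of $\mc G/\mc D$, the differential only blows up black vertices. In a non-degenerate graph, each component of the subgraph spanned by the black vertices is a planar tree. So the associated graded complex is a direct sum of tensor products of cellular chain complexes of associahedra, one for each such component. Associahedra are contractible. The homology is therefore spanned by the non-degenerate graphs with trivalent black vertices, modulo Whitehead moves. This is the associated graded complex of $\mc{SD}'$, and the claim follows.

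Hence $\tau(y)$ is non-zero in $H_\ast(\mc{SD}')$. The map $\mc G\to\mc{SD}'$ factors through $\mc{SD}$, so $\tau(y)$ is non-zero in $H_\ast(\mc{SD})$.
\end{proof}

\section{Symmetric Frobenius algebras}

Wahl \cite{Wa} identified Sullivan diagrams with the formal operations on the Hochschild complexes of symmetric Frobenius algebras. We need their homology classes to be detected on the homology of an actual algebra. This follows from invariant theory, as in \cite{Ko}, if we allow the ground ring to have nilpotents.

\begin{prop}\label{realise}
Fix $g,p\geq1$. There are an Artin local $\Q$-algebra $R$, a symmetric Frobenius $R$-algebra $A$ concentrated in degree zero, and an element $a\in A$, with the following property. If a class in $H_\ast(\mc M_g(p))$ has non-zero image in $H_\ast(\mc{SD}(g,p))$, then its operation \eqref{operation} is non-zero on $a$.
\end{prop}
\begin{proof}
Put $N=4g+2p-1$. Let $V=\Q^r$ with its standard inner product, where $r\geq 3N+1$. Let $P$ be the ring of polynomial functions on pairs $(\mu,a)$, where $\mu\in V^{\otimes3}$ is cyclically invariant and $a\in V$. The universal $\mu$ defines a product on $P\otimes V$, with $\langle uv,w\rangle=\mu(u,v,w)$. Let $R_0$ be the quotient of $P$ by the components of the associator. Let $R$ be the quotient of $R_0$ by all polynomials of degree greater than $N+1$. This is an Artin local ring. It is graded by the degrees in $\mu$ and in $a$, and the orthogonal group $O(r)$ acts on it.

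Now $V_R=R\otimes V$ is a non-unital associative algebra with an invariant inner product, and it contains the universal element $a$. Define
$$
A=R1\oplus V_R\oplus R\omega .
$$
The product of $u,v\in V_R$ in $A$ is $uv+\langle u,v\rangle\omega$, the element $\omega$ annihilates $V_R$ and itself, and the trace is the coefficient of $\omega$. This is a symmetric Frobenius algebra.

Let $C^\lambda(V_R)$ be Connes' complex of cyclic words in $V_R$. The algebra $A/R\omega$ is the unitalisation of $V_R$. So projecting every letter to $V_R$ gives a chain map $CH_\ast(A)\to C^\lambda(V_R)$ which kills the image of $B$, and hence a chain map $CC_\ast(A)\to C^\lambda(V_R)$. The composite of the operation \eqref{operation} on $a$ with these maps is induced by a chain map
$$
\Phi:\mc G(g,p)\to\mc{SD}(g,p)\to T=C^\lambda(V_R)^{\otimes p}.
$$
It suffices to show that $\mc{SD}(g,p)\to T$ is the inclusion of a direct summand of complexes.

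We first compute $\Phi$ on a graph with trivalent black vertices. Label its half-edges by $1$, by $\omega$, or by elements of $V$. The root and the half-edges at white vertices have labels in $V$. An edge pairs the label $1$ with the label $\omega$, so these two labels occur equally often. A black vertex contributes zero unless its labels have the form $(u,v,w)$, $(1,u,v)$ or $(1,1,\omega)$. In the last two cases $1$ occurs more often than $\omega$. So only labels in $V$ contribute. Thus $\Phi$ is, up to sign, the contraction of $a$ at the root with a copy of $\mu$ at each black vertex, using the inner product of $V$ along the edges.

The differential of $T$ raises the degree in $\mu$ by one and lowers the total length of the words by one. Let $T'$ be the direct summand of $T$ which is linear in $a$ and in which these two numbers add up to $N$. Counting vertices and edges shows that $\Phi$ lands in $T'$. Passing from $R_0$ to $R$ does not change $T'$. Since $O(r)$ is reductive, the invariants $(T')^{O(r)}$ form a direct summand, and taking invariants is exact.

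We now apply the fundamental theorems of invariant theory for $O(r)$ \cite{We}. Our choice of $r$ makes the relevant complete contractions linearly independent. So $(T')^{O(r)}$ is spanned by possibly disconnected oriented ribbon graphs with one root, $p$ white vertices and trivalent black vertices. The only relations, besides isomorphism and change of orientation, come from contractions containing the associator. These are the Whitehead moves on edges joining two black vertices.

Both the relations and the differential preserve the topological type of the thickened graph. Hence the connected graphs of genus $g$ with one boundary cycle span a direct summand. For these graphs, walking along the boundary cycle from the root singles out a first half-edge at each white vertex, and this choice is preserved by Whitehead moves. So no graph is identified with its negative, and the Whitehead equivalence classes form a basis of the summand. The same classes span $\mc{SD}(g,p)$, and $\Phi$ sends each one to the corresponding basis element, up to sign. Thus $\mc{SD}(g,p)$ maps isomorphically onto this summand.
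\end{proof}

The reduction of $A$ modulo the maximal ideal of $R$ is the cohomology ring of a connected sum of $r$ complex projective planes, with its grading forgotten. So $A$ is an infinitesimal non-commutative deformation of that ring.

Theorem \ref{thm-SD} and Proposition \ref{realise}, with $p=22g$, give our main result.

\begin{thm}\label{thm-main}
For each $g\geq1$ there are an Artin local $\Q$-algebra $R$ and a symmetric Frobenius $R$-algebra $A$, concentrated in degree zero, such that for every non-zero $y\in H_\ast(\Gamma_g)$ the operation
$$
\tau(y):HH_0(A)\to H_\ast\big(CC_\ast(A)^{\otimes22g}\big)
$$
is non-zero.
\end{thm}

\begin{cor}\label{cor-framed}
Let $Y\to B\Gamma_g$ classify a surface bundle whose vertical tangent bundle is trivial. Let $y\neq0$ lie in the image of $H_\ast(Y)\to H_\ast(\Gamma_g)$. Then $\tau(y)$ lifts to the homology of Segal's space $\mc S_g(22g)$. Every lift gives a non-zero operation $HH_0(A)\to H_\ast(CH_\ast(A)^{\otimes22g})$ for the algebra of Theorem \ref{thm-main}.
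\end{cor}
\begin{proof}
Pull the morphism $t$ back to $Y$. This shows that $\tau(y)$ comes from the homology of $Y\times_{B\Gamma}\mc M_g(22g)$. Over this space the torus bundle $\mc S_g(22g)$ has a section, given by the framing. The operation of any lift, followed by the map from Hochschild chains to cyclic chains, is the operation of $\tau(y)$.
\end{proof}

\section{String topology}

The cohomology ring of a formal, simply connected, closed oriented manifold $M$ is a Frobenius model for its de Rham complex. Its Hochschild homology is the cohomology of the free loop space $\mc LM$. The action of Theorem \ref{action} is then the algebraic form of the string topology operations considered in \cite{CTZ, WW}. The cyclic cohomology classes which we insert at the outputs are classes in the homotopy fixed points of the circle action on $C_\ast(\mc LM)$.

Let $\kappa_j\in H^{2j}(\Gamma_g)$, for $j\geq1$, be the Miller-Morita-Mumford classes. They are the fibre integrals of $\mc K^{j+1}$, where $\mc K$ is the first Chern class of the vertical cotangent bundle of the associated bundle of closed surfaces.

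\begin{prop}\label{kappa}
Let $A=H^\ast(M)$, where $M$ is a simply connected closed oriented manifold of positive dimension. For every correlator $W$ of $A$ on $\mc M_g(p)$ and every $j\geq1$,
$$
\pi^\ast\kappa_j\cup W=-(\psi_1^j+\cdots+\psi_p^j)\cup W .
$$
For every correlator $W$ of $A$ on $\mc S_g(p)$, we have $\pi^\ast\kappa_j\cup W=0$.
\end{prop}
\begin{proof}
Let $\mc B$ be $\mc M_g(p)$ or $\mc S_g(p)$. Let $q:\mc X\to\mc B$ be the universal bundle of closed surfaces. It has disjoint sections $\sigma_1,\ldots,\sigma_p$ given by the marked points, and a section $\sigma_0$ given by the centre of the disc which caps off the incoming boundary. Put $\psi_i=\sigma_i^\ast\mc K$. Then $\psi_0=0$, and on $\mc S_g(p)$ all the $\psi_i$ vanish.

The complement $\mc X^\circ$ of the sections is homotopy equivalent to the moduli space with one more unparametrised output. Forgetting this output is composition with a disc, which acts by the cyclic cocycle $\tr$. So $q^\ast W|_{\mc X^\circ}$ is the correlator with $\tr$ inserted at the new output. The cocycle $\tr$ has non-zero weight for the grading of $A$. A derivation acts trivially on the image of the periodicity operator \cite{Gw}, and the Euler derivation acts by the weight. Hence the periodicity operator kills $\tr$. It follows that $\mc K\cup q^\ast W$ vanishes on $\mc X^\circ$.

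By the Gysin sequence, there are classes $r_i\in H^\ast(\mc B)$ with
$$
\mc K\cup q^\ast W=\sum_{i=0}^p(\sigma_i)_\ast r_i .
$$
The normal bundle of $\sigma_i$ has Euler class $-\psi_i$, so restricting to $\sigma_i$ gives $\psi_iW=-\psi_ir_i$. Multiplying instead by $\mc K^j$ and integrating over the fibres of $q$ gives
$$
\pi^\ast\kappa_j\cup W=\sum_i\psi_i^jr_i=-\sum_i\psi_i^jW . \qedhere
$$
\end{proof}

\begin{thm}\label{thm-sphere}
Let $d\geq3$ be odd, and let $y\in H_k(\Gamma_g)$ have non-zero image in $\varinjlim_hH_k(\Gamma_h)$. Then the operation
$$
\tau(y):H^\ast(\mc LS^d)=HH_\ast(\Lambda)\to HC_\ast(\Lambda)^{\otimes22g}
$$
is non-zero.
\end{thm}
\begin{proof}
By the theorem of Madsen and Weiss \cite{MW}, there is a monomial $\alpha$ in the $\kappa_j$ with $\langle\alpha,y\rangle\neq0$. By Theorem \ref{transfer}, $\langle\pi^\ast\alpha\cup Z,\tau(y)\rangle\neq0$. By Proposition \ref{kappa}, the class $\pi^\ast\alpha\cup Z$ is a linear combination of classes $\psi_1^{k_1}\cdots\psi_{22g}^{k_{22g}}\cup Z$. Each of these is a correlator of $\Lambda$, obtained from $Z$ by applying powers of the periodicity operator to its outputs. So some correlator of $\Lambda$ is non-zero on $\tau(y)$.
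\end{proof}

\begin{remk}\label{remk-sharp}
For $g\geq3$ the class $\kappa_1\in H^2(\Gamma_g)$ is non-zero. By the second statement of Proposition \ref{kappa}, it annihilates every correlator of a formal manifold on $\mc S_g(p)$, for every $p$. So no such correlator can have the property of $Z$ in Theorem \ref{transfer}, and the unparametrised outputs in that theorem are necessary.
\end{remk}

\begin{thebibliography}{CTZ}

\bibitem[Bi]{Bi} A.~Bianchi, \emph{Splitting of the homology of the punctured mapping class group}, J. Topol. \textbf{13} (2020), 1230--1260.

\bibitem[BC]{BC} C.-F.~B\"odigheimer and F.~R.~Cohen, \emph{Rational cohomology of configuration spaces of surfaces}, in Algebraic topology and transformation groups, Lecture Notes in Math. 1361, Springer, 1988.

\bibitem[BE]{BE} F.~J.~Boes and D.~Egas Santander, \emph{On the homotopy type of the space of Sullivan diagrams}, arXiv:1705.07499.

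\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge University Press, 1993.

\bibitem[C]{C} K.~Costello, \emph{Topological conformal field theories and Calabi-Yau categories}, Adv. Math. \textbf{210} (2007), 165--214.

\bibitem[CTZ]{CTZ} K.~Costello, T.~Tradler and M.~Zeinalian, \emph{Closed string TCFT for Hermitian Calabi-Yau elliptic spaces}, arXiv preprint, July 2008.

\bibitem[Eg]{Eg} D.~Egas Santander, \emph{Comparing fat graph models of moduli space}, arXiv preprint, 2015.

\bibitem[EK]{EK} D.~Egas Santander and A.~Kupers, \emph{Comparing combinatorial models of moduli space and their compactifications}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem[Go]{Go} V.~Godin, \emph{The unstable integral homology of the mapping class groups of a surface with boundary}, Math. Ann. \textbf{337} (2007), 15--60.

\bibitem[Gw]{Gw} T.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985), 187--215.

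\bibitem[Ha]{Ha} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986), 157--176.

\bibitem[HZ]{HZ} J.~Harer and D.~Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. \textbf{85} (1986), 457--485.

\bibitem[Kn1]{Kn1} B.~Knudsen, \emph{Betti numbers and stability for configuration spaces via factorization homology}, Algebr. Geom. Topol. \textbf{17} (2017), 3137--3187.

\bibitem[Kn2]{Kn2} B.~Knudsen, \emph{Higher enveloping algebras}, Geom. Topol. \textbf{22} (2018), 4013--4066.

\bibitem[Ko]{Ko} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, in The Gelfand Mathematical Seminars, 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, in Homological mirror symmetry, Lecture Notes in Phys. 757, Springer, 2009.

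\bibitem[Lo]{Lo} E.~Looijenga, \emph{Torelli group action on the configuration space of a surface}, arXiv:2008.10556.

\bibitem[MW]{MW} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. \textbf{165} (2007), 843--941.

\bibitem[Ma]{Ma} G.~Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France \textbf{140} (2012), 101--161.

\bibitem[Me]{Me} S.~Merkulov, \emph{From gravity to string topology}, arXiv:2201.01122.

\bibitem[St]{St} A.~Stavrou, \emph{Cohomology of configuration spaces of surfaces as mapping class group representations}, arXiv:2107.08462.

\bibitem[Ta]{Ta} H.~Tamanoi, \emph{Stable string operations are trivial}, Int. Math. Res. Not. (2009), 4642--4685.

\bibitem[TZ]{TZ} T.~Tradler and M.~Zeinalian, \emph{On the cyclic Deligne conjecture}, J. Pure Appl. Algebra \textbf{204} (2006), 280--299.

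\bibitem[Wa]{Wa} N.~Wahl, \emph{Universal operations in Hochschild homology}, J. Reine Angew. Math. \textbf{720} (2016), 81--127.

\bibitem[WW]{WW} N.~Wahl and C.~Westerland, \emph{Hochschild homology of structured algebras}, Adv. Math. \textbf{288} (2016), 240--307.

\bibitem[We]{We} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
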